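\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\join}{\mathsf{join}}

\title{Sorting Signed Genomes by Translocations in $\Oh(n\log n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reciprocal translocation cuts two chromosomes and exchanges their ends. For two signed genomes on $n$ genes, we want a shortest sequence of translocations that turns one into the other. The problem was introduced by Kececioglu and Ravi [SODA'95]. Hannenhalli [Discr.\ Appl.\ Math.'96] gave a polynomial-time algorithm, later corrected by Bergeron, Mixtacki, and Stoye [J.\ Comput.\ Biol.'06]. Although the length of a shortest sequence can be computed in linear time, the best bound for finding one has been $\Oh(n^{3/2}\sqrt{\log n})$, due to Ozery-Flato and Shamir [CPM'06]. We give a deterministic algorithm that takes $\Oh(n\log n)$ time for any number of chromosomes. It is implemented with balanced search trees, and its analysis also gives a short proof of Hannenhalli's distance formula.
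\end{abstract}

\section{Introduction}

Related species often have nearly the same genes, distributed differently over their chromosomes. A basic event that moves genes between chromosomes is a \emph{reciprocal translocation}: two chromosomes break, and each piece of the first is attached to a piece of the second. The smallest number of such events that explains the difference between two genomes is a measure of their evolutionary distance, and a sequence attaining it is a most parsimonious history.

In the combinatorial model, a genome is a collection of chromosomes, and a chromosome is a sequence of genes, each with a sign that records its direction. Each of the $n$ genes occurs exactly once. In the problem of \emph{sorting by translocations}, we are given genomes $A$ and $B$ and must output a shortest sequence of translocations leading from $A$ to $B$.

The algorithmic study of this problem was started by Kececioglu and Ravi~\cite{KR95}. Hannenhalli~\cite{Han96} found a formula for the distance and a cubic-time sorting algorithm, and Wang, Zhu, Liu, and Ma~\cite{WZLM05} proposed a quadratic-time one. Bergeron, Mixtacki, and Stoye~\cite{BMS06} discovered an error in Hannenhalli's proof and algorithm. They showed that the formula is nevertheless true and gave a corrected $\Oh(n^3)$ time algorithm. The formula can be evaluated in linear time~\cite{LQWZ04,BMS06}, but this does not produce a sorting sequence. The obstacle is that a translocation which appears to make progress may trap unsorted genes inside one chromosome, where they can only be repaired at extra cost.

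The same obstacle arises in sorting a single chromosome by reversals. There, Tannier, Bergeron, and Sagot~\cite{TBS07} overcame it by moving greedily and, when stuck, backtracking and inserting further moves in the middle of the sequence. In 2006, Ozery-Flato and Shamir~\cite{OS11} adapted this scheme to translocations, using a version of the overlap graph that keeps track of chromosomes, and obtained an $\Oh(n^{3/2}\sqrt{\log n})$ time algorithm. For reversals, the best bound is by now $\Oh(n\log n)$, due to Swenson~\cite{Swe24}. That result does not apply to translocations. One can simulate a translocation by reversals on a concatenation of the chromosomes, but an optimal sequence of reversals may act inside a chromosome, which is forbidden here. To our knowledge, the bound of Ozery-Flato and Shamir has not been improved.

\paragraph{Our result.}
We show that sorting by translocations can be done in nearly-linear time.

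\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given signed genomes $A$ and $B$ on $n$ genes, finds a shortest sequence of reciprocal translocations transforming $A$ into $B$, or reports that there is none, in $\Oh(n\log n)$ time and $\Oh(n)$ space.
\end{theorem}

\paragraph{Our method.}
We use the backtracking idea of~\cite{TBS07,OS11}: the sequence under construction consists of a tentative prefix and a final suffix, and the boundary between them is moved backwards. In place of an overlap graph, we maintain a partition of the target genome into intervals, called blocks. In the current genome, the genes of each block are consecutive and its two extreme genes are in place, but its interior may be scrambled. The final suffix assembles the blocks in the right order without cutting any of them.

In each step, we undo the last tentative translocation. If this cuts no block, or cuts blocks only into smaller blocks, the translocation becomes final. Otherwise, it scatters some block over two chromosomes. We then discard it and gather the block again, starting with a different move. The key observation is that gathering takes at least two moves and changes nothing outside the block, so the sequence gets longer while its suffix stays valid. Moreover, the scattered block always occupies just two segments, and a single range-minimum query finds the next move. Locating a move through an extreme element is an idea used for reversals by Swenson, Rajan, Lin, and Moret~\cite{SRLM10} and by Swenson~\cite{Swe24}.

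This sorts every genome in which no genes are trapped at the start. For the others, we follow the strategy of~\cite{BMS06,OS11} and first release the trapped genes. Its delicate step, which moves two traps to different chromosomes at no cost, is handled by one more call to the same procedure.

\section{Preliminaries}\label{sec:prelim}

This section recalls the standard notions from~\cite{Han96,BMS06} and ends with the operations on genomes that we need. We prove the structural facts in the form in which we use them.

The genes are $1,\ldots,n$. A gene $g$ has two \emph{extremities} $g^-$ and $g^+$, which appear in this order in $+g$ and in the opposite order in $-g$. A \emph{chromosome} is a nonempty sequence $(x_1,\ldots,x_k)$ of signed genes, identified with its \emph{flip} $(-x_k,\ldots,-x_1)$. A \emph{segment} is a contiguous part of a chromosome. A \emph{genome} is a set of chromosomes containing each gene once. Two extremities of consecutive genes that face each other form an \emph{adjacency}, and an extremity that is in no adjacency is a \emph{tail}. A genome is determined by its adjacencies.

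A \emph{translocation} takes adjacencies $\{p,q\}$ and $\{r,s\}$ on two different chromosomes and replaces them with $\{p,r\},\{q,s\}$ or with $\{p,s\},\{q,r\}$. We say that it \emph{cuts} the old adjacencies and \emph{creates} the new ones, and we represent it by these adjacencies. The two parts of a cut chromosome end up on different chromosomes, and so do the two created adjacencies. In particular, a translocation can be undone by a translocation. We write $G\cdot S$ for the result of applying a sequence $S$ of translocations to a genome $G$.

Translocations preserve the tails, so we assume that $A$ and $B$ have the same tails, and we only consider genomes with these tails. A chromosome with a single gene is then common to all of them and can never be cut, so we discard it. Let $N$ be the number of remaining chromosomes. We assume that $N\ge 2$, as otherwise no translocation is possible.

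After renaming the genes and adjusting their signs, every chromosome of $B$ has the form $(+a,+(a+1),\ldots,+b)$. If $i$ and $i+1$ lie on the same chromosome of $B$, we call $e_i=\{i^+,(i+1)^-\}$ a \emph{target adjacency}; otherwise $e_i$ is undefined.

The adjacencies of a genome $G$ and those of $B$ are two perfect matchings on the same $2(n-N)$ extremities. Their union splits into $c(G)$ alternating cycles, where a common adjacency counts as a cycle. Let
\[
  \Delta(G)=n-N-c(G).
\]
Then $0\le\Delta(G)<n$, and $\Delta(G)=0$ exactly when $G=B$. A translocation that cuts two different cycles merges them. One that cuts the same cycle twice turns it into one or two cycles. Thus $\Delta$ changes by at most one, and we call the translocation \emph{proper} if $\Delta$ decreases.

Suppose that $e_i$ is defined and that the genes $i$ and $i+1$ lie on different chromosomes of $G$. We denote by $\join(i)$ the translocation that cuts the adjacencies containing $i^+$ and $(i+1)^-$ and creates $e_i$. It splits $e_i$ off its cycle, so it is proper.

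\begin{definition}
Let $[a,b]$, with $a\le b$, be an interval of genes from one chromosome of $B$. It is \emph{framed} in $G$ if its genes form a segment of $G$ whose outer extremities are $a^-$ and $b^+$. Up to a flip, this segment starts with $+a$ and ends with $+b$. A framed interval is \emph{sorted} if all adjacencies inside its segment are target adjacencies. A \emph{leaf} is an inclusion-minimal unsorted framed interval.
\end{definition}

Leaves are called minimal subpermutations in~\cite{Han96}. Whether a framed interval is a leaf depends only on its segment, so a leaf remains a leaf as long as no adjacency inside it is cut. The extremities of the genes of $[a,b]$ other than $a^-$ and $b^+$ are called \emph{inner}.

\begin{fact}\label{fact:closed}
A translocation that cuts an adjacency inside a framed interval increases $\Delta$ by one. Hence a proper translocation preserves the segment of every framed interval.
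\end{fact}
\begin{proof}
Both $G$ and $B$ match the inner extremities of a framed interval among themselves. The cycle through the cut adjacency therefore stays in the interval, and the cut on the other chromosome is in a different cycle.
\end{proof}

\begin{lemma}\label{lem:nested}
If a leaf and a framed interval share an adjacency, then one of them contains the other. In particular, distinct leaves share no adjacency.
\end{lemma}
\begin{proof}
Otherwise, by symmetry, we may assume that the leaf is $[a,b]$ and the other interval is $[a',b']$, where $a<a'<b<b'$. Their segments overlap in a segment with gene set $[a',b]$, which inherits one outer extremity from each of them. These must be $b^+$ and $(a')^-$. So the segment of $[a,b]$ reads $(+a,\ldots,+a',\ldots,+b)$, and both $[a,a']$ and $[a',b]$ are framed. One of them is unsorted, which contradicts the minimality of $[a,b]$.
\end{proof}

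\begin{lemma}\label{lem:nonew}
If a translocation cuts an adjacency inside a framed interval, then the leaves of the resulting genome are exactly the old leaves inside which no adjacency was cut.
\end{lemma}
\begin{proof}
It suffices to show that no framed interval of the new genome has a created adjacency inside it. Suppose that the segment of $[a,b]$ is cut into $P=(+a,\ldots)$ and $Q=(\ldots,+b)$. Afterwards, $P$ is followed by a gene $y\notin[a,b]$, and $Q$ lies on another chromosome. Assume that the adjacency between $P$ and $y$ is inside a framed interval $F$. Then $F$ meets $[a,b]$ and contains $y$ but not $b$. Hence $y<a$, the interval $F$ contains $a$, and its largest gene $m$ belongs to $P$. The segment of $F$ contains $a$ and $y$, and thus all of $P$. The only extremity in $P$ that can be outer for this segment is $a^-$. But $m^+$ must be outer, a contradiction. The created adjacency next to $Q$ is symmetric.
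\end{proof}

Let $L(G)$ be the number of leaves of $G$. We call $G$ \emph{isolated} if $L(G)>0$ and one framed interval contains all the leaves. Define
\[
 t(G)=\begin{cases}
   L(G)+2 & \text{if $G$ is isolated and $L(G)$ is even,}\\
   2\lceil L(G)/2\rceil & \text{otherwise.}
 \end{cases}
\]

\begin{theorem}[\cite{Han96,BMS06}]\label{thm:distance}
A shortest sequence of translocations transforming $A$ into $B$ has length $\Delta(A)+t(A)$.
\end{theorem}

We only need the lower bound, which is proved for completeness in Appendix~\ref{app:lower}. Our algorithm supplies the upper bound. The next fact is part of the linear-time computation of the distance.

\begin{fact}[\cite{LQWZ04,BMS06}]\label{fact:leaves}
The leaves of a genome can be listed in $\Oh(n)$ time.
\end{fact}

Finally, we store chromosomes in the trees used for signed permutations by Kaplan and Verbin~\cite{KV05}, with standard augmentations.

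\begin{fact}\label{fact:tree}
After $\Oh(n)$ time preprocessing, a genome can be maintained in $\Oh(n)$ space under the following operations, each taking $\Oh(\log n)$ worst-case time:
\begin{enumerate}
\item find the chromosome, position and sign of a given gene, the length of a given chromosome, or the signed gene at a given position;
\item find the smallest and the largest gene of a given segment, ignoring signs;
\item apply a given translocation;
\item mark or unmark an extremity, count the marks on a chromosome, or find its $j$th mark.
\end{enumerate}
\end{fact}
\begin{proof}
Keep each chromosome in a red-black tree with parent pointers, and keep a pointer from each gene to its node. A node stores the size of its subtree, the smallest and largest gene and the number of marks in it, and a lazy flag indicating that the subtree is flipped. A query or a change of a mark visits a constant number of paths from the root. A translocation consists of two splits, at most two flips and two concatenations.
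\end{proof}

\section{Faster algorithm for sorting by translocations}\label{sec:algorithm}

The core of the algorithm is the following theorem. It applies to any genome, and sorts it up to the interiors of some framed intervals.

\begin{theorem}\label{thm:assemble}
Given a genome $A$, we can compute in $\Oh(n\log n)$ time a sequence $S$ of proper translocations for $A$ and a partition of the genes into intervals, called \emph{blocks}, such that every block is framed in $A$, and $A\cdot S$ contains every target adjacency between two different blocks.
\end{theorem}

If $A$ has no leaves, then all its framed intervals are sorted. They remain so by Fact~\ref{fact:closed}, and therefore $A\cdot S=B$. We first prove Theorem~\ref{thm:assemble} and then deal with leaves.

We maintain a genome $G$, two sequences $S_1,S_2$ of translocations, and a partition into blocks. They satisfy the following invariants:
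\begin{enumerate}
\item[(I1)] $G=A\cdot S_1$, and the concatenation $S_1S_2$ is a sequence of proper translocations for $A$.
\item[(I2)] Every block is framed in $G$.
\item[(I3)] $G\cdot S_2$ contains every target adjacency between two different blocks.
\end{enumerate}
Once $S_1$ is empty, $S=S_2$ is as required. To establish the invariants, we start from $G=A$ and two empty sequences. As long as some chromosome has smallest gene $i+1$ or largest gene $i$ such that $e_i$ is defined, we apply $\join(i)$ and append it to $S_1$. This is allowed, because $i$ and $i+1$ then lie on different chromosomes.

\begin{lemma}\label{lem:init}
When no such join remains, every chromosome of $B$ is a framed interval of $G$.
\end{lemma}
\begin{proof}
The $N$ smallest genes of the chromosomes of $G$ are distinct, and each is the first gene of a chromosome of $B$. So they are exactly these first genes. Likewise, the largest genes are exactly the last genes of the chromosomes of $B$.

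Let $[1,b]$ be the first chromosome of $B$. A chromosome of $G$ that meets $[1,b]$ must have smallest gene $1$, so one chromosome contains all of $[1,b]$. Its largest gene is $b$, so it contains nothing else. Its outer extremities are the tails $1^-$ and $b^+$. We remove this chromosome from both genomes and repeat the argument.
\end{proof}

Hence the invariants hold if we take the chromosomes of $B$ as blocks. We now shorten $S_1$ from its end. Undoing a translocation cuts the two adjacencies it created, and we need to know when this is harmless.

\begin{definition}
An adjacency $f$ of $G$ is \emph{clean} if it is inside no block, or if $f=e_m$ is inside a block $[a,b]$ and both $[a,m]$ and $[m+1,b]$ are framed in $G$. In the latter case, \emph{splitting at $f$} replaces the block with these two intervals. In the former case it does nothing.
\end{definition}

\begin{lemma}\label{lem:clean}
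Let $f$ be inside a block $[a,b]$, and let it divide the segment of the block into $P=(+a,\ldots)$ and $Q=(\ldots,+b)$. Let $i_1$ be the largest gene of $P$ and let $i_2+1$ be the smallest gene of $Q$. For each $i\in\{i_1,i_2\}$, one of the genes $i,i+1$ lies in $P$ and the other in $Q$. Furthermore, $f$ is clean if and only if $e_{i_1}=e_{i_2}=f$.
\end{lemma}
\begin{proof}
The first claim holds because $P$ and $Q$ partition $[a,b]$, with $a$ in $P$ and $b$ in $Q$. If $e_{i_1}=e_{i_2}=f$, put $m=i_1=i_2$. Then $P$ and $Q$ have gene sets $[a,m]$ and $[m+1,b]$, and they face each other with the extremities $m^+$ and $(m+1)^-$. So both are framed. Conversely, if $f=e_m$ is clean, then $P$ and $Q$ are the segments of $[a,m]$ and $[m+1,b]$, and $i_1=i_2=m$.
\end{proof}

Thus, if $f$ is not clean, there is an $i\in\{i_1,i_2\}$ with $e_i\neq f$. We call it a \emph{witness} for $f$. The complete procedure is Algorithm~\ref{alg:assemble}. There, \textsc{Join}$(i)$ applies $\join(i)$ to $G$ and appends it to $S_1$. We refer to lines~\ref{li:start}--\ref{li:end} as a \emph{repair}.

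\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Function{Assemble}{$A$}
\State $G:=A$, and let $S_1,S_2$ be empty
\While{a chromosome of $G$ has smallest gene $i+1$ or largest gene $i$, with $e_i$ defined}\label{li:init}
  \State \textsc{Join}$(i)$
\EndWhile
\State let the blocks be the chromosomes of $B$
\While{$S_1$ is not empty}\label{li:main}
  \State remove the last translocation $\tau$ from $S_1$, and let $f,f'$ be the adjacencies it created
  \If{$f$ and $f'$ are both clean}
    \State split at $f$ and at $f'$
    \State undo $\tau$ in $G$ and prepend $\tau$ to $S_2$
  \Else{} (say that $f$ is not clean)
    \State let $[a,b]$ be the block containing $f$, and let $i$ be a witness for $f$\label{li:start}
    \State undo $\tau$ in $G$ and discard $\tau$
    \State \textsc{Join}$(i)$\label{li:first}
    \While{the genes of $[a,b]$ are not all on one chromosome}
      \State $m:=$ the smallest gene of $[a,b]$ that is not on the chromosome of $a$\label{li:min}
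      \State \textsc{Join}$(m-1)$\label{li:end}
    \EndWhile
  \EndIf
\EndWhile
\State \Return $S_2$ and the blocks
\EndFunction
\end{algorithmic}
\caption{Sorting up to the interiors of framed intervals}
\label{alg:assemble}
\end{algorithm}

For example, let $A=\{(1,3,6),(5,2,4)\}$ and $B=\{(1,2,3,4),(5,6)\}$, with all signs positive. The first loop may choose $\join(5)$ and stop at $\{(1,3,2,4),(5,6)\}$. The created adjacency between $3$ and $2$ is not clean. The repair returns to $A$ and, with witness $1$, performs $\join(1),\join(2),\join(3)$. The last of these restores the chromosome $(5,6)$ as a side effect. The next lemma shows that this always happens.

\begin{lemma}\label{lem:repair}
Consider a repair of a framed block $I=[a,b]$. Let $G$ be the genome before $\tau$ is undone, and let $G^*$ be the genome after the repair.
\begin{enumerate}
\item All joins of the repair are allowed, and the repair terminates. At all times the genes of $I$ lie on at most two chromosomes and form one segment on each of them.
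\item The block $I$ is framed in $G^*$, and $G$ and $G^*$ differ only in the adjacencies inside $I$.
\item The repair performs at least two joins.
\end{enumerate}
\end{lemma}
\begin{proof}
Write the chromosome of $G$ containing $f$ as $UPQV$, where $P$ and $Q$ are as in Lemma~\ref{lem:clean} and $U,V$ may be empty. The adjacency $f'$ divides another chromosome into nonempty parts $Y$ and $Z$, which contain no gene of $I$. We choose the direction of this chromosome $YZ$ so that undoing $\tau$ gives the chromosomes
\[
  UPZ \qquad\text{and}\qquad YQV .
\]

The join in line~\ref{li:first} is allowed by Lemma~\ref{lem:clean}. In line~\ref{li:min} we have $m>a$, and $m-1$ lies on the chromosome of $a$, so the later joins are allowed too. Each join decreases $\Delta$, so there are finitely many.

Every adjacency cut by one of these joins contains an inner extremity of $I$. Hence the joins only rearrange the two displayed chromosomes, and they never cut inside any of the four \emph{end pieces}
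\[
  (U,+a),\qquad (+b,V),\qquad Y,\qquad Z .
\]
These pieces are disjoint, and each has one of the four tails of the two chromosomes at its outer end. Therefore, at every moment, each of the two chromosomes begins with one end piece and finishes with another, suitably flipped, and has only genes of $I$ in between. This proves the first claim.

At the end, all genes of $I$ are on one chromosome. Its end pieces are the two that contain $a$ and $b$, so it reads $(U,+a,\ldots,+b,V)$, where the dots stand for the other genes of $I$. The second chromosome consists of the two remaining end pieces with their tails outward, so it is $YZ$. This proves the second claim.

Finally, suppose that $\join(i)$ in line~\ref{li:first} is the only join. Since $G^*$ contains $f'$, this join creates $f'$. A translocation is determined by the genome it acts on and one adjacency it creates. So $\join(i)=\tau$, and $e_i\in\{f,f'\}$. But $e_i\ne f$ because $i$ is a witness, and $e_i\neq f'$ because $f'$ involves no gene of $I$.
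\end{proof}

\begin{lemma}\label{lem:invariants}
Each iteration of the loop in line~\ref{li:main} preserves (I1)--(I3).
\end{lemma}
\begin{proof}
By (I1), (I2) and Fact~\ref{fact:closed}, applying $S_2$ to $G$ never cuts an adjacency inside a block.

Suppose that $f$ and $f'$ are clean. The concatenation $S_1S_2$ does not change, so (I1) holds. After the splits all blocks are framed, and neither $f$ nor $f'$ is inside a block. Thus undoing $\tau$ preserves (I2). If a block is split at $e_m$, then $e_m$ was an adjacency of $G$ inside a block, and so it is present in $G\cdot S_2$. This gives (I3).

Now consider a repair of a block $I$. Invariant (I2) follows from Lemma~\ref{lem:repair}, and the moves appended to $S_1$ are proper. We claim that $S_2$ is a sequence of proper translocations for $G^*$, and that after each of its prefixes the genomes $H$ and $H^*$ obtained from $G$ and $G^*$ have $I$ framed and differ only inside $I$. For the empty prefix this is Lemma~\ref{lem:repair}. Suppose that it holds for some prefix. Then $H$ and $H^*$ have the same partition of the genes into chromosomes, and the same cycles apart from those on the inner extremities of $I$. The next translocation of $S_2$ cuts two adjacencies of $H$ that are not inside $I$. Hence it can also be applied to $H^*$, where it splits the same cycle and leaves the segment of $I$ intact. This proves the claim, and with it (I1) and (I3).
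\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:assemble}]
By Lemmas~\ref{lem:init} and~\ref{lem:invariants}, it remains to bound the running time. Invariant (I1) gives $|S_1|+|S_2|\le\Delta(A)$. A clean iteration does not change this sum. A repair discards one translocation and adds at least two, so there are at most $\Delta(A)$ repairs. Every join is either still in $S_1S_2$ or was discarded by a repair, so there are at most $2\Delta(A)$ joins. Each iteration of the main loop removes one of them from $S_1$, so there are at most $2\Delta(A)$ iterations.

We store $G$ as in Fact~\ref{fact:tree}, and show that each join and each iteration costs $\Oh(\log n)$ time. For line~\ref{li:init}, we keep a list of the chromosomes that satisfy the condition, and after a join we re-examine the two that changed. The left endpoints of the blocks are kept in a balanced search tree. An adjacency is inside a block exactly when both its genes belong to that block. In that case the positions of $a$, $b$ and $f$ determine $P$ and $Q$. By Lemma~\ref{lem:clean}, two range queries then decide whether $f$ is clean and provide a witness if it is not.

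At the start of a repair, we record the lengths of $U,V,Y,Z$ together with the corresponding four tails. During the repair, we look up these tails to find which of the two chromosomes does not contain $a$, and which end pieces it has. The recorded lengths then give the segment occupied by $I$ on that chromosome. If the segment is empty, the repair is over. Otherwise, one range-minimum query gives the gene $m$ in line~\ref{li:min}.
\end{proof}

We turn to genomes with leaves. A translocation can destroy two leaves at once, but only if they lie on different chromosomes. We call a genome \emph{spread} if at least two of its chromosomes contain a leaf. To follow the leaves, we list them by Fact~\ref{fact:leaves}, choose one adjacency inside each, and mark it by marking one of its extremities. By Lemma~\ref{lem:nested}, each leaf contains exactly one marked adjacency. We keep the chromosomes in a balanced search tree ordered by their number of marks.

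\begin{lemma}\label{lem:spread}
Suppose that $L(A)>0$. In $\Oh(n\log n)$ time we can either conclude that $A$ is isolated, or find a sequence $S'$ of proper translocations such that $A\cdot S'$ is spread and has the same leaves as $A$.
\end{lemma}
\begin{proof}
Compute $S$ and the blocks by Theorem~\ref{thm:assemble}. By Fact~\ref{fact:closed}, every block keeps its segment throughout $S$. Hence each chromosome of $A\cdot S$ is the concatenation, in increasing order, of the segments of the blocks of one chromosome of $B$.

We first show that $A\cdot S'$ has the same leaves as $A$ for every prefix $S'$ of $S$. Proper translocations destroy no leaves, so it is enough to show that every leaf $F$ of $A\cdot S$ is a leaf of $A$. The leaf $F$ contains a non-target adjacency, which must be inside some block $I$. By Lemma~\ref{lem:nested}, one of $F$ and $I$ contains the other. As $I$ is unsorted and $F$ is minimal, $F\subseteq I$. The segment of $I$ is the same in $A$, so $F$ is a leaf of $A$.

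We apply $S$ one move at a time, and stop at the first prefix $S'$, possibly empty, for which $A\cdot S'$ is spread. Suppose that there is none. Then all leaves of $A$ are on one chromosome. Let $W$ be the shortest segment of this chromosome that contains all the leaves and is a union of blocks. Its first and last blocks each meet a leaf. A cut between two blocks of $W$ would therefore have a leaf on either side, and the first such cut would make the genome spread. Cuts inside blocks do not occur. So $W$ is also a segment of $A\cdot S$, where any concatenation of consecutive blocks is framed. Thus $W$ is framed in $A$, and $A$ is isolated.
\end{proof}

\begin{lemma}\label{lem:destroy}
Let $G$ have $L>0$ leaves. In $\Oh(n\log n)$ time we can find $k$ translocations that transform $G$ into a genome without leaves, where $k=\lceil L/2\rceil$ if $G$ is spread and $k=1+\lceil (L-1)/2\rceil$ otherwise. Each of them increases $\Delta$ by one.
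\end{lemma}
\begin{proof}
We repeat the following step while there are marks. Let $X$ be a chromosome with the most marks, and choose its second marked adjacency, or its only one. If another chromosome has a mark, choose a marked adjacency on it. Otherwise, choose any adjacency on any other chromosome. Call this second chromosome $Y$. Unmark the chosen adjacencies and apply one of the two translocations that cut them, preferring one that leaves marks on at least two chromosomes.

A step takes $\Oh(\log n)$ time and increases $\Delta$ by Fact~\ref{fact:closed}. By Lemma~\ref{lem:nonew}, it destroys two leaves if the genome is spread and one otherwise, and it creates none. To obtain the stated values of $k$, it remains to show that the genome is spread after every step that leaves at least two marks.

If $X$ had at least three marks, its first and third end up on different chromosomes. If $X$ had one mark, then no chromosome had more, and the remaining marks lie on distinct chromosomes that were not touched. If $X$ had two marks, one of them remains, along with some mark that was not on $X$. If the latter was not on $Y$ either, both translocations keep the two apart. If it was on $Y$, exactly one of the translocations attaches the part of $X$ carrying the former to the part of $Y$ carrying the latter, and the other translocation keeps them apart.
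\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $A=B$, we return the empty sequence. Otherwise, if the tails differ or fewer than two chromosomes have an adjacency, there is no solution. In the remaining case the assumptions of Section~\ref{sec:prelim} hold. Let $L=L(A)$. If $L=0$, Theorem~\ref{thm:assemble} sorts $A$ with $\Delta(A)$ translocations, which is optimal.

If $L>0$, we apply Lemma~\ref{lem:spread}, and let $S'$ be empty if it concludes that $A$ is isolated. We then apply Lemma~\ref{lem:destroy} to $A\cdot S'$. If $A\cdot S'$ is spread, then $2k=2\lceil L/2\rceil\le t(A)$. Otherwise $A$ is isolated, and $2k$ equals $L+1$ for odd $L$ and $L+2$ for even $L$, so $2k=t(A)$.

The resulting genome has no leaves, and its value of $\Delta$ is $\Delta(A)-|S'|+k$. Theorem~\ref{thm:assemble} transforms it into $B$ with exactly this many translocations. Altogether we use
\[
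  |S'|+k+\bigl(\Delta(A)-|S'|+k\bigr)=\Delta(A)+2k\le\Delta(A)+t(A)
\]
translocations, which is optimal by the lower bound in Theorem~\ref{thm:distance}. Each of the three stages takes $\Oh(n\log n)$ time and $\Oh(n)$ space. If the translocations are wanted as cut positions rather than adjacencies, we replay the sequence using Fact~\ref{fact:tree} within the same bounds.
\end{proof}

\appendix

\section{Proof of the lower bound in Theorem~\ref{thm:distance}}\label{app:lower}

The argument follows~\cite{Han96,BMS06}. Since $\Delta(B)+t(B)=0$, it suffices to show that a translocation decreases $\Delta+t$ by at most one. Let it transform $G$ into $G'$, and write $L=L(G)$.

Suppose first that it cuts no adjacency inside a framed interval. Then all framed intervals and all leaves of $G$ survive. If $G'$ has no other leaves, then it is isolated whenever $G$ is, so $t(G')\ge t(G)$. If it has another leaf, then $t(G')\ge 2\lceil (L+1)/2\rceil\ge t(G)$. In both cases the claim follows from $\Delta(G')\ge\Delta(G)-1$.

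Otherwise $\Delta(G')=\Delta(G)+1$ by Fact~\ref{fact:closed}, and we need $t(G')\ge t(G)-2$. By Lemma~\ref{lem:nested}, each of the two cuts destroys at most one leaf, so $t(G')\ge 2\lceil L/2\rceil-2$. This is enough unless $G$ is isolated and $L$ is even. In that case all leaves lie on one chromosome, which is cut at most once. Hence $L(G')\ge L-1$, and $t(G')\ge L=t(G)-2$. \qed

\end{document}
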